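\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dvr}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The Critical Anchoring Strength\\ for Point Defects in Nematic Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how strong the surface anchoring must be for a three-dimensional nematic to hold a point defect, in the one-constant director model. For any container and any anchoring density, local minimizers have no interior defects if the anchoring strength is less than the mean curvature of the boundary. The criterion is sharp. A spherical droplet of radius $R$ with elastic constant $K$ and homeotropic anchoring coefficient $W$ has a stable or metastable state with a defect if and only if $WR>K$, and no such state has more than $(WR/K)^2$ defects. These results come from one inequality, obtained by displacing all the defects at once and averaging over the direction of displacement. For strong anchoring it gives an explicit constant in the separation theorem of Almgren and Lieb, and it confines the defects around a spherical colloid to within $2.14$ radii of its center.
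\end{abstract}

\section{Introduction}

This paper concerns the point defects of a nematic liquid crystal whose orientation at the wall of its container is imposed by a surface energy. The elastic energy of a defect in a droplet of radius $R$ is of order $KR$, while ignoring the wall costs an energy of order $WR^2$. One therefore expects defects only in droplets larger than the extrapolation length $K/W$. See \cite{KL} for this argument and \cite{EZD} for the observed transition between radial and defect-free droplets. The argument gives no constant and does not see the shape of the container. Since it compares total energies, it also says nothing about metastable states. We prove an exact version which applies to all of them.

Let $\Om\subset\R^3$ be a smooth bounded domain with boundary $\Gamma$ and exterior normal $\nu$. We write $h$ for the mean curvature of $\Gamma$, normalized so that $h=1/R$ for a ball of radius $R$. For $u\in H^1(\Om;\Sp)$ the energy is
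\begin{equation}\label{E}
E(u)=\int_\Om|\nabla u|^2\,dx+\int_\Gamma f(x,u)\,d\sigma ,
\end{equation}
with an arbitrary anchoring density $f\in C(\Gamma;C^2(\Sp))$. We define the \emph{anchoring strength} by
\begin{equation}\label{w}
w(x):=\frac14\max_{y\in\Sp}\Delta_{\Sp}f(x,y).
\end{equation}
The standard example is the homeotropic Rapini--Papoular density
\begin{equation}\label{RP}
f(x,y)=w_0\big(1-(y\cdot\nu(x))^2\big),\qquad w_0=W/K,
\end{equation}
for which $w\equiv w_0$.

We call $u$ a \emph{local minimizer} if $E(u)\le E(v)$ for all $v\in H^1(\Om;\Sp)$ sufficiently close to $u$ in $H^1$. Such a map is smooth in $\Om$ away from a discrete set $\Sing u\subset\Om$, whose points are the \emph{defects}. Let $\omega_a$ be the harmonic measure on $\Gamma$ with pole $a\in\Om$. Our main results are the following two theorems.

\begin{theorem}\label{main}
Let $u$ be a local minimizer of $E$.
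\begin{itemize}
\item[(a)] Every $a\in\Sing u$ satisfies
$$\int_\Gamma (w-h)\,d\omega_a\ge0,$$
and the inequality is strict unless $\Om$ is a ball centered at $a$. In particular, if $w\le h$ on $\Gamma$, then $u$ is smooth in $\Om$, except possibly when $\Om$ is a ball and $w\equiv h$.
\item[(b)] The defects satisfy
$$\sum_{a\in\Sing u}\dist(a,\Gamma)\le\frac1{4\pi}\int_\Gamma w\,d\sigma .$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{ball}
Let $\Om=B_R$ and let $w_0>0$ be a constant.
\begin{itemize}
\item[(a)] If $w\le w_0$ on $\Gamma$, then a local minimizer has at most $(w_0R)^2$ defects.
\item[(b)] For the density \eqref{RP}, a local minimizer with a defect exists if and only if $w_0R>1$. In that case the hedgehog $x/|x|$ is a strict local minimizer.
\end{itemize}
\end{theorem}

Letting $w_0R\downarrow1$ in part (b) shows that the constants in Theorem~\ref{main} and in Theorem~\ref{ball}(a) cannot be improved. No symmetry is assumed, and there is no restriction on the energy or on the number and signs of the defects.

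The method also applies to strong anchoring. Let
$$t_*:=\tfrac12\Big(1-\sqrt2+\sqrt{2\sqrt2-1}\Big)=0.4689\ldots,$$
which is the root in $(0,1)$ of $(1-t)^2(1-t^2)=t^2$.

\begin{theorem}\label{strong}
\begin{itemize}
\item[(a)] Let $u\in H^1(\Om;\Sp)$ minimize the Dirichlet integral for its own boundary values. Any two distinct defects $a,b$ satisfy $|a-b|\ge t_*\dist(a,\Gamma)$.
\item[(b)] Let $u:\R^3\setminus B_R\to\Sp$ minimize the Dirichlet integral subject to $u=x/R$ on $\partial B_R$ and $\int|u-e_3|^2|x|^{-2}\,dx<\infty$. Every defect $a$ satisfies $|a|\le R/t_*<2.14\,R$.
\end{itemize}
\end{theorem}

We do not claim that $t_*$ is optimal, and all of our results are restricted to the one-constant energy.

The closest earlier work on \eqref{E} is by Contreras, Lamy and Rodiac \cite{CLR}. They prove that in three dimensions minimizers have no singularities on $\Gamma$, and they treat anchoring strengths near $0$ and $\infty$ by compactness. They also ask how bounds on the singular set depend on the anchoring strength and density. Their question is phrased for boundary singularities in higher dimensions; Theorems~\ref{main} and~\ref{ball} answer its three-dimensional counterpart, where all singularities are interior. It is elementary that the hedgehog itself loses energy under translation when $w_0R<1$. To our knowledge, no explicit criterion excluding \emph{all} singular states was known, even in a ball.

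With an unspecified constant in place of $t_*$, Theorem~\ref{strong}(a) is due to Almgren and Lieb \cite[Theorem 2.1]{AL}; see also \cite[Theorem 4.10]{MMS}. The proof there is by blow-up and contradiction, and gives no value for the constant. The problem in part (b) describes a colloidal particle and its satellite defect \cite{LPCS}. Alama, Bronsard and Lamy \cite{ABL} proved that the minimizer among axially symmetric maps has exactly one defect.

The usual second variation cannot detect the instabilities in question, because it does not move the singularities; see \cite{CT,BL}. We use instead the maps
$$\frac{u-\eps\psi e}{|u-\eps\psi e|},\qquad e\in\Sp,$$
where the scalar function $\psi$ has a Newtonian pole at each defect. After averaging over $e$, the change in the Dirichlet integral at order $\eps^2$ depends on $u$ only through the positions of its defects. Averaging over a family of deformations of the target is a classical device. It appears in Schoen and Uhlenbeck \cite{SU2}, in Brezis, Coron and Lieb \cite[Theorem 7.4]{BCL}, with radial projections in Hardt, Kinderlehrer and Lin \cite{HKL}, and recently in Gianocca, Guerra and Ziener \cite{GGZ}. What we add is a deformation parameter which blows up at the defects, together with the resulting inequality, Proposition~\ref{stab}.

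Section~\ref{model} relates $w$ to the common anchoring models. Section~\ref{structure} gives a decay rate for the energy near a defect. In Section~\ref{upper} we estimate the comparison maps and derive the basic inequality, and in Section~\ref{lower} we prove the local minimality of the hedgehog. Theorems~\ref{main} and~\ref{ball} are proved in Section~\ref{proofs}, and Theorem~\ref{strong} in Section~\ref{dirichlet}.

\section{Modeling weak anchoring}\label{model}

In the one-constant model, a director field $n$ with homeotropic anchoring has free energy
$$\frac K2\int_\Om|\nabla n|^2\,dx+\frac W2\int_\Gamma\big(1-(n\cdot\nu)^2\big)\,d\sigma ,$$
with no further saddle-splay term. Division by $K/2$ gives \eqref{E} with the density \eqref{RP}.

If $f=F(c)$ with $c=y\cdot\nu$, then $\Delta_{\Sp}f=(1-c^2)F''-2cF'$. For \eqref{RP} this gives
\begin{equation}\label{lapRP}
\tfrac14\Delta_{\Sp}f=\tfrac12w_0(3c^2-1)\le w_0,
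\end{equation}
with equality only when $c=\pm1$. The same formula gives $w=w_0/2$ for planar anchoring $f=w_0c^2$. For conical anchoring $f=w_0(c^2-k)^2$, $0\le k\le1$, it gives $w=w_0(9-2k+9k^2)/20$. For the penalized Dirichlet condition $f=w_0|y-g(x)|^2$, with $g:\Gamma\to\Sp$ continuous, we have $w=w_0$ whatever the map $g$.

\section{The structure of the defects}\label{structure}

A local minimizer of $E$ minimizes the Dirichlet integral on every sufficiently small ball $B\Subset\Om$. Indeed, a map $v$ which equals $u$ outside $B$ and has less energy satisfies $\|\nabla(v-u)\|_{L^2}\le2\|\nabla u\|_{L^2(B)}$, so it is close to $u$ in $H^1$. The following known facts therefore apply.

\begin{itemize}
\item By Schoen and Uhlenbeck \cite{SU1} (see also \cite{Simon}), $\Sing u$ is discrete in $\Om$. At $a\in\Sing u$, the ratio $\Theta(r):=r^{-1}\int_{B_r(a)}|\nabla u|^2$ satisfies, for small $r$,
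\begin{equation}\label{mono}
r\Theta'(r)=2\int_{\partial B_r(a)}|\partial_ru|^2\,d\sigma .
\end{equation}
Any sequence $r_k\to0$ has a subsequence along which $u(a+r_k\,\cdot)$ converges to a nonconstant $0$-homogeneous minimizer, in $H^1_{loc}$ and smoothly away from the origin.
\item By Brezis, Coron and Lieb \cite{BCL}, each such limit has the form $Ox/|x|$ with $O\in O(3)$. Moreover, $u_*(x):=x/|x|$ is the unique minimizer of the Dirichlet integral in $B_1$ for its boundary values, and its energy is $8\pi$.
\end{itemize}

In particular $\Theta(r)\downarrow8\pi$, $|\nabla u|\le C/|x-a|$ near $a$, and the $C^1(\Sp)$ distance from $u(a+r\,\cdot)$ to $O(3)$ tends to zero with $r$. Convergence at some power rate is known \cite{GW}. We need a specific exponent, which we obtain from an epiperimetric inequality. For $g:\Sp\to\Sp$ write $\mathcal D(g)=\int_{\Sp}|\nabla g|^2$.

\begin{lemma}\label{epi}
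If $g:\Sp\to\Sp$ is sufficiently close to $O(3)$ in $C^1$, then it has an extension $U\in H^1(B_1;\Sp)$ with
$$\int_{B_1}|\nabla U|^2\,dx-8\pi\le\tfrac12\big(\mathcal D(g)-8\pi\big).$$
\end{lemma}

\begin{proof}
It suffices to prove this for large $k$ along any sequence $g_k\to\mathrm{id}$ in $C^1$. Let $\mu_k$ be closest to $g_k$ in $L^2$ among the M\"obius maps in a fixed compact neighborhood of the identity, and put $v_k=g_k-\mu_k$. Then $\mu_k\to\mathrm{id}$ smoothly and $v_k\to0$ in $C^1$. For large $k$, $v_k$ is orthogonal in $L^2$ to $X\circ\mu_k$ for every conformal Killing field $X$. If $v_k=0$ the homogeneous extension works, so we assume $v_k\ne0$.

We have $-\Delta\mu_k=|\nabla\mu_k|^2\mu_k$ and $\mathcal D(\mu_k)=8\pi$. Hence every $\Sp$-valued map $p$ satisfies
\begin{equation}\label{quad}
\mathcal D(p)-8\pi=\int_{\Sp}|\nabla(p-\mu_k)|^2-|\nabla\mu_k|^2|p-\mu_k|^2 .
\end{equation}
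Set $q_k=\mathcal D(g_k)-8\pi$. We claim that
\begin{equation}\label{gap}
\liminf_{k\to\infty}\ q_k/\|v_k\|_{L^2}^2\ge4 .
\end{equation}
Along a subsequence on which the quotient is bounded above, $v_k/\|v_k\|_{L^2}$ is bounded in $H^1$ by \eqref{quad}. Any weak limit $z$ has unit $L^2$ norm and is orthogonal to the conformal Killing fields. It is tangent to $\Sp$, because $v_k\cdot\mu_k=-|v_k|^2/2$. For a tangent field viewed as a map into $\R^3$, $\int|\nabla z|^2$ is the quadratic form of the Hodge Laplacian. Its eigenvalues are $\ell(\ell+1)$, $\ell\ge1$, and the first eigenspace consists of the conformal Killing fields. Thus $\int|\nabla z|^2\ge6$, and \eqref{gap} follows since $|\nabla\mu_k|^2\to2$. By \eqref{quad} and \eqref{gap} we also have $\|v_k\|_{H^1}^2\le Cq_k$.

Define $U(t\,\cdot)=p_t:=(\mu_k+tv_k)/|\mu_k+tv_k|$ for $0<t\le1$. Since $|\mu_k+tv_k|^2=1-t(1-t)|v_k|^2$, we have, uniformly in $t$,
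$$\|p_t-\mu_k-tv_k\|_{H^1}+\|\partial_tp_t-v_k\|_{L^2}=o(\|v_k\|_{H^1}).$$
Using \eqref{quad} and then \eqref{gap},
\begin{align*}
\int_{B_1}|\nabla U|^2-8\pi&=\int_0^1\Big(\mathcal D(p_t)-8\pi+t^2\|\partial_tp_t\|_{L^2}^2\Big)dt\\
&=\tfrac13\big(q_k+\|v_k\|_{L^2}^2\big)+o(q_k)\le\big(\tfrac5{12}+o(1)\big)q_k .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{decay}
Let $a\in\Sing u$ and $\xi(r):=\int_{\partial B_r(a)}|\nabla u|^2\,d\sigma-8\pi$. For all small $r$,
$$0\le\xi(r)\le C\qquad\text{and}\qquad\int_0^r\xi(s)\,ds\le Cr^3 .$$
\end{lemma}

\begin{proof}
We have $\xi=\Theta-8\pi+r\Theta'\ge0$, and $\xi$ is bounded because $|\nabla u|\le C/|x-a|$. By \eqref{mono}, the map $g=u(a+r\,\cdot)$ has $\mathcal D(g)=\Theta+\frac12r\Theta'$. Minimality and Lemma~\ref{epi} give
$$\Theta-8\pi\le\tfrac12\big(\Theta-8\pi+\tfrac12r\Theta'\big),$$
that is, $2(\Theta-8\pi)\le r\Theta'$. So $(\Theta-8\pi)/r^2$ is nondecreasing, and $\int_0^r\xi=r(\Theta(r)-8\pi)\le Cr^3$.
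\end{proof}

\section{Upper bounds}\label{upper}

In this section $\Om$ may also be the exterior of a ball. We assume that $u:\Om\to\Sp$ has $\nabla u\in L^2(\Om)$ and minimizes the Dirichlet integral on small balls.

We call a function $\psi$ \emph{admissible} if there are distinct $a_1,\dots,a_N\in\Sing u$ and $m_1,\dots,m_N\in\R$ with the following two properties:
\begin{itemize}
\item $\chi_i:=\psi-m_i/|x-a_i|$ is Lipschitz near $a_i$;
\item outside any neighborhood of $\{a_1,\dots,a_N\}$, $\psi$ is bounded and Lipschitz, with $\nabla\psi\in L^2$.
\end{itemize}
The $a_i$ need not be all of the defects. We call $\psi$ \emph{reduced} if each $\chi_i$ vanishes near $a_i$. With $\Om_\rho=\Om\setminus\bigcup_iB_\rho(a_i)$, define
\begin{equation}\label{Q}
Q(\psi):=\int_{\Om_\rho}|\nabla\psi|^2+\sum_{i=1}^N\left[\int_{B_\rho(a_i)}|\nabla\chi_i|^2-\frac{4\pi m_i^2}{\rho}-8\pi m_i\fint_{\partial B_\rho(a_i)}\chi_i\right].
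\end{equation}
Expanding $|\nabla\psi|^2$ on an annulus shows that the right side does not depend on small $\rho>0$. It is the quadratic form of the Laplacian with point interactions of infinite scattering length at the $a_i$; see \cite{AGHH}.

If $\Om$ is bounded and $\psi$ is smooth on $\overline\Om\setminus\{a_i\}$, we may integrate by parts and let $\rho\to0$. Since
$$-\int_{\partial B_\rho(a_i)}\psi\,\partial_r\psi=\frac{4\pi m_i^2}\rho+4\pi m_i\chi_i(a_i)+O(\rho),$$
the result is
\begin{equation}\label{Qparts}
Q(\psi)=-\lim_{\rho\to0}\int_{\Om_\rho}\psi\Delta\psi+\int_\Gamma\psi\,\partial_\nu\psi\,d\sigma-4\pi\sum_im_i\chi_i(a_i).
\end{equation}

For a real function $\tau$ and $e\in\Sp$, set
$$u^{\tau,e}:=\frac{u-\tau e}{|u-\tau e|}.$$
We first compute the mean energy density of these maps.

\begin{lemma}\label{average}
At points where $|\tau|\ne1$,
$$\fint_{\Sp}|\nabla u^{\tau,e}|^2\,de=\alpha(\tau)|\nabla u|^2+\beta(\tau)|\nabla\tau|^2 .$$
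Here $\alpha,\beta\ge0$ are even functions, independent of $u$, and
$$\alpha(\tau)\le\frac1{2\tau}\ln\left|\frac{1+\tau}{1-\tau}\right| .$$
For $|\tau|\le\frac12$ we have $\alpha(\tau)=1+O(\tau^4)$ and $\beta(\tau)=\frac23+O(\tau^2)$.
\end{lemma}

\begin{proof}
Let $c=u\cdot e$ and $\ell=|u-\tau e|^2=1-2\tau c+\tau^2$. For any partial derivative $\partial$,
$$|\partial u^{\tau,e}|^2=\frac{|\partial u|^2-2\,\partial\tau\,(e\cdot\partial u)+(\partial\tau)^2}{\ell}-\frac{\big((\tau-c)\partial\tau-\tau\,e\cdot\partial u\big)^2}{\ell^2}.$$
On the circle $\{e:u\cdot e=c\}$, the quantity $e\cdot\partial u$ has mean zero and mean square $\frac12(1-c^2)|\partial u|^2$. Also, $c$ is uniformly distributed on $[-1,1]$. This gives the formula, with
$$\beta(\tau)=\frac12\int_{-1}^1\frac{1-c^2}{\ell^2}\,dc,\qquad
\alpha(\tau)=\frac1{2\tau}\ln\left|\frac{1+\tau}{1-\tau}\right|-\frac{\tau^2}2\beta(\tau).$$
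The case $\nabla\tau=0$ shows that $\alpha\ge0$. For small $\tau$, the two terms $\tau^2/3$ in the expansion of $\alpha$ cancel.
\end{proof}

\begin{proposition}\label{expansion}
Let $\psi$ be reduced. For small $\eps>0$ and almost every $e$, the map $u^{\eps\psi,e}$ has weak gradient in $L^2(\Om)$, and
$$\fint_{\Sp}\int_\Om|\nabla u^{\eps\psi,e}|^2\,dx\,de=\int_\Om|\nabla u|^2\,dx+\frac23\eps^2Q(\psi)+o(\eps^2).$$
\end{proposition}

\begin{proof}
Fix $\rho$ so small that the balls $B_\rho(a_i)$ are disjoint and that, in each of them, $\chi_i=0$, $u$ is smooth except at $a_i$, and Lemma~\ref{decay} holds. On $\Om_\rho$ we have $|\eps\psi|\le C\eps$. By Lemma~\ref{average}, the mean energy in $\Om_\rho$ equals
\begin{equation}\label{outer}
\int_{\Om_\rho}|\nabla u|^2+\frac23\eps^2\int_{\Om_\rho}|\nabla\psi|^2+O(\eps^4).
\end{equation}

Now consider one ball $B_\rho(a_i)$ with $m_i\neq0$. Write $r=|x-a_i|$ and $t=\eps|m_i|$, so that $|\eps\psi|=t/r$. The mean energy in this ball is
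\begin{equation}\label{inner}
\int_0^\rho\Big[\alpha(t/r)\big(8\pi+\xi(r)\big)+4\pi\beta(t/r)\frac{t^2}{r^2}\Big]dr .
\end{equation}
To evaluate the terms without $\xi$, apply the same formula to the hedgehog $u_*$ and $\tau=t/|x|$. In that case $\xi=0$, and $u_*^{\tau,e}=u_*(\cdot-te)$ is a translate. The terms without $\xi$ are therefore equal to
\begin{align}
\int_{B_\rho}\frac{2\,dx}{|x-te|^2}&=4\pi\rho+2\pi\,\frac{\rho^2-t^2}{t}\ln\frac{\rho+t}{\rho-t}\nonumber\\
&=8\pi\rho\Big(1-\frac{t^2}{3\rho^2}-\frac{t^4}{15\rho^4}+O(t^6/\rho^6)\Big).\label{translate}
\end{align}
The energy of $u$ in the ball is $8\pi\rho+\int_0^\rho\xi$. Hence \eqref{inner} exceeds it by
$$-\frac{8\pi t^2}{3\rho}+O(t^4)+\int_0^\rho\big(\alpha(t/r)-1\big)\xi(r)\,dr .$$

We claim that the last integral is $O(t^{5/2})$. For $r\ge2t$ we have $|\alpha(t/r)-1|\le Ct^4/r^4$. Summing over dyadic intervals and using Lemma~\ref{decay}, this range contributes $O(t^3)$. For $r\le2t$, the logarithmic bound on $\alpha$ gives $\int_0^{2t}|\alpha(t/r)-1|^4dr\le Ct$, while Lemma~\ref{decay} gives $\int_0^{2t}\xi^{4/3}\le Ct^3$. By H\"older's inequality this range contributes $O(t^{1/4+9/4})$, which proves the claim.

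Each ball thus contributes $-\frac23\eps^2\cdot4\pi m_i^2/\rho+o(\eps^2)$. Adding \eqref{outer} gives the expansion.

Finally, $u-\eps\psi e$ can vanish only on the spheres $|x-a_i|=\eps|m_i|$, at points where $u=\pm e$. By Sard's theorem there are finitely many such points for almost every $e$. Away from these points and the $a_i$, the bounded map $u^{\eps\psi,e}$ belongs to $H^1_{loc}$. Its gradient is square integrable for almost every $e$ by the computation above, and points are removable for $H^1$.
\end{proof}

We can now prove the inequality on which all of our estimates on defects rest. Put
$$w_u(x):=\tfrac14(\Delta_{\Sp}f)(x,u(x))\le w(x),\qquad x\in\Gamma .$$

\begin{proposition}\label{stab}
\begin{itemize}
\item[(i)] If $\Om$ is bounded and $u$ is a local minimizer of $E$, then every admissible $\psi$ satisfies
$$Q(\psi)+\int_\Gamma w_u\psi^2\,d\sigma\ge0 .$$
\item[(ii)] If $u$ minimizes the Dirichlet integral among all $\Sp$-valued maps with the same trace on $\Gamma$, then $Q(\psi)\ge0$ for every admissible $\psi$ which vanishes on $\Gamma$.
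\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\psi$ is reduced. Indeed, cutting off each $\chi_i$ in a ball of radius $\delta$ about $a_i$ changes \eqref{Q} by $O(\delta)$ and leaves $\psi$ unchanged on $\Gamma$. Part (ii) is then immediate from Proposition~\ref{expansion}.

For (i), fix $x\in\Gamma$ and let $\tau=\eps\psi(x)$. On each circle $\{e:u\cdot e=c\}$, the point $u^{\tau,e}$ is uniformly distributed on a geodesic circle about $u$, of radius $|\tau|\sqrt{1-c^2}+O(\tau^2)$. The mean of $1-c^2$ is $\frac23$, so Taylor's formula gives, uniformly in $x$,
$$\fint_{\Sp}f(x,u^{\tau,e})\,de=f(x,u)+\frac{\tau^2}6\Delta_{\Sp}f(x,u)+o(\eps^2).$$
Together with Proposition~\ref{expansion}, this yields
$$\fint_{\Sp}E(u^{\eps\psi,e})\,de=E(u)+\frac23\eps^2\Big(Q(\psi)+\int_\Gamma w_u\psi^2\,d\sigma\Big)+o(\eps^2).$$

Suppose that the bracket is negative. For all small $\eps$ we may then choose $e$ so that $u_\eps:=u^{\eps\psi,e}$ lies in $H^1$ and $E(u_\eps)<E(u)$. Since $|u_\eps-u|\le2\eps|\psi|$, we have $u_\eps\to u$ in $L^2(\Om)$ and uniformly on $\Gamma$. It follows that $\limsup\int|\nabla u_\eps|^2\le\int|\nabla u|^2$, and so $u_\eps\to u$ strongly in $H^1$. This contradicts local minimality.
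\end{proof}

\section{Energy lower bound near the hedgehog}\label{lower}

We next show that the hedgehog is a local minimizer above the threshold. The competitors may have any number of singularities. We use the null Lagrangian of Lin \cite{Lin} in most of the ball, and a direct expansion in a thin boundary layer.

\begin{proposition}\label{hedgehog}
Let $\Om=B_1$ and let $f$ be given by \eqref{RP} with $w_0>1$. Then $E(u)>E(u_*)=8\pi$ for every $u\ne u_*$ in an $H^1$ neighborhood of $u_*$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and $\delta\in(0,\frac14)$ such that
\begin{equation}\label{choice}
(1+2\delta)(1+\eta)\le\frac{w_0+1}2,\qquad 8\delta(1+2\delta)\Big(1+\frac1\eta\Big)\le\frac12 .
\end{equation}
Let $v=u-u_*$. Choose $r\in(1-2\delta,1-\delta)$ so that the trace of $v$ belongs to $H^1(\partial B_r)$ and
\begin{equation}\label{slice}
\int_{\partial B_r}|\nabla_Tv|^2\,d\sigma\le\delta^{-1}\|v\|_{H^1(B_1)}^2 ,
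\end{equation}
where $\nabla_T$ is the tangential gradient. Let $\Sigma=B_1\setminus B_r$.

\medskip\noindent\underline{\sl Step 1: The inner ball.}
The matrix $\nabla u$ has rank at most two, so $|\nabla u|^2\ge(\dvr u)^2-\operatorname{tr}\big((\nabla u)^2\big)$. The right side is the divergence of $(\dvr u)u-(u\cdot\nabla)u$. Writing $u=u_\nu\nu+u_T$ on $\partial B_r$, its integral over $B_r$ is
$$\int_{\partial B_r}\Big(\frac{2u_\nu^2+|u_T|^2}r-2u_T\cdot\nabla_Tu_\nu\Big)d\sigma .$$
This identity holds for smooth maps into $\R^3$. It extends to $H^1$ by density, with the last term read as an $H^{1/2}$--$H^{-1/2}$ pairing. Since $|u|=1$, we have $2u_\nu^2+|u_T|^2=2-|u_T|^2$, $|u_T|\le|v|$ and $u_\nu=1-|v|^2/2$. Therefore
$$\int_{B_r}|\nabla u|^2\ge8\pi r-\frac1r\int_{\partial B_r}|v|^2-2\int_{\partial B_r}|v|^2|\nabla_Tv| .$$

\noindent\underline{\sl Step 2: The boundary layer.}
We have $-\Delta u_*=2u_*/|x|^2$, $\partial_ru_*=0$ and $u_*\cdot v=-|v|^2/2$. Hence
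$$\int_\Sigma|\nabla u|^2=8\pi(1-r)+\int_\Sigma\Big(|\nabla v|^2-\frac{2|v|^2}{|x|^2}\Big).$$
On $\Gamma$ we have $1-(u\cdot\nu)^2=|v|^2-|v|^4/4$. Set
$$X=\int_\Gamma|v|^2,\qquad Y=\int_\Sigma|\nabla v|^2,\qquad M=\sup_{r\le s\le1}\int_{\Sp}|v(s\,\cdot)|^2 .$$
Adding the three contributions gives
$$E(u)-8\pi\ge Y+w_0X-(2-r)M-2\int_{\partial B_r}|v|^2|\nabla_Tv|-\frac{w_0}4\int_\Gamma|v|^4 .$$

\noindent\underline{\sl Step 3: Absorbing the errors.}
Integration along rays gives $M\le(1+\eta)X+8\delta(1+1/\eta)Y$. By \eqref{choice}, the first three terms on the right are at least $\frac12Y+\frac12(w_0-1)X$.

The trace inequality gives $\|v\|_{L^4(\partial\Sigma)}^2\le C(X+Y)$, with $C$ depending only on $\delta$. By this and \eqref{slice}, the last two terms are bounded in absolute value by $C\big(\|v\|_{H^1}+\|v\|_{H^1}^2\big)(X+Y)$.

Thus $E(u)\ge8\pi+c(X+Y)$ with $c>0$ when $\|v\|_{H^1}$ is small. If $E(u)=8\pi$, then $u=u_*$ on $\Gamma$ and $\int|\nabla u|^2=8\pi$. The uniqueness theorem of \cite{BCL} then gives $u=u_*$.
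\end{proof}

\section{Proof of the Main Theorems}\label{proofs}

It remains to choose $\psi$ in Proposition~\ref{stab}. For the curvature criterion we use the square root of the gradient of the Green's function. Its subharmonicity is due to Stein and Weiss \cite{SW}; related monotonicity and rigidity arguments appear in \cite{AM}.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $a\in\Sing u$ and $r=|x-a|$. Let $G=1/r+k$, with $k$ harmonic in $\Om$ and $G=0$ on $\Gamma$. Then $d\omega_a=|\nabla G|\,d\sigma/4\pi$. Put $P=|\nabla G|^2$ and $\psi_\delta=(P+\delta)^{1/4}$ for $\delta>0$.

Near $a$ we have $P+\delta=r^{-4}(1+\theta)$, where
$$\theta=-2r^2\partial_rk+r^4(|\nabla k|^2+\delta)$$
satisfies $\theta=O(r^2)$ and $\nabla\theta=O(r)$. So $\psi_\delta$ is admissible, with $m=1$ and $\chi(a)=0$.

A traceless symmetric $3\times3$ matrix $A$ and a unit vector $n$ satisfy $3|An|^2\le2|A|^2$, with equality only if $A$ is a multiple of $3n\otimes n-I$. Since $\Delta P=2|\nabla^2G|^2$, it follows that
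\begin{equation}\label{kato}
\Delta\psi_\delta=\frac14(P+\delta)^{-3/4}\Big(2|\nabla^2G|^2-3\,\frac{|\nabla^2G\,\nabla G|^2}{P+\delta}\Big)\ge0
\end{equation}
in $\Om\setminus\{a\}$.

On $\Gamma$, the equation $\Delta G=0$ reads $G_{\nu\nu}=-2hG_\nu$. Hence $\partial_\nu P=-4hP$ and $\psi_\delta\partial_\nu\psi_\delta=-hP(P+\delta)^{-1/2}$. By \eqref{Qparts} and Proposition~\ref{stab}(i),
$$\int_\Om\psi_\delta\Delta\psi_\delta\le\int_\Gamma\Big(w_u(P+\delta)^{1/2}-\frac{hP}{(P+\delta)^{1/2}}\Big)d\sigma .$$
Let $\delta\to0$. With $\psi_0=P^{1/4}$, Fatou's lemma gives
\begin{equation}\label{criterion}
0\le\int_{\{P>0\}}\psi_0\Delta\psi_0\le4\pi\int_\Gamma(w_u-h)\,d\omega_a\le4\pi\int_\Gamma(w-h)\,d\omega_a .
\end{equation}

Suppose that the last integral vanishes. Then $\Delta\psi_0=0$ near $a$, so there $\nabla^2G$ is a multiple of $3n\otimes n-I$, where $n=\nabla G/|\nabla G|$. For large $t$, the level set $\{G=t\}$ is thus a closed connected umbilic surface on which $|\nabla G|$ is constant. It is therefore a sphere, with center $b$ say, and on it $G$ has the same Cauchy data as a function $c_1/|x-b|+c_2$. By unique continuation the two functions agree in $\Om\setminus\{a,b\}$. This forces $b=a$, and $\Om$ is a ball centered at $a$.

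The final assertion follows because $w-h$ is continuous and $\omega_a$ has positive density.
\end{proof}

The two counting estimates use the reduced function
\begin{equation}\label{maxpsi}
\psi=\max\Big\{1,\ \frac{m_1}{|x-a_1|},\ \dots,\ \frac{m_N}{|x-a_N|}\Big\},\qquad m_i>0 ,
\end{equation}
where $a_1,\dots,a_N$ is any finite set of defects. Almost everywhere, $|\nabla\psi|^2$ is at most the sum of $m_i^2|x-a_i|^{-4}$ over those $i$ with $|x-a_i|<m_i$. Inserting this in \eqref{Q} gives
\begin{equation}\label{Qmax}
Q(\psi)\le-\sum_{i=1}^N\Big(4\pi m_i+\int_{B_{m_i}(a_i)\setminus\Om}\frac{m_i^2}{|x-a_i|^4}\,dx\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $m_i=\dist(a_i,\Gamma)$ in \eqref{maxpsi}. Then $\psi=1$ on $\Gamma$, and Proposition~\ref{stab}(i) with \eqref{Qmax} gives $4\pi\sum_i m_i\le\int_\Gamma w\,d\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}(a)]
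By scaling we may take $R=1$. If $w_0<1$ there are no defects, by Theorem~\ref{main}(a). Let $w_0\ge1$, and take all the $m_i$ in \eqref{maxpsi} equal to $m=\min\{1,3/(2w_0)\}$. Proposition~\ref{stab}(i) and \eqref{Qmax} give
\begin{equation}\label{count}
0\le4\pi w_0-4\pi mN+\sum_{i=1}^N J_i,
\end{equation}
where
$$J_i=w_0\int_\Gamma\Big(\frac{m^2}{|x-a_i|^2}-1\Big)_+d\sigma-\int_{B_m(a_i)\setminus B_1}\frac{m^2}{|x-a_i|^4}\,dx .$$

We claim that $J_i\le\pi m$. Let $d=1-|a_i|$. If $d\ge m$ then $J_i=0$, so assume that $s:=d/m<1$. In terms of $r=|x-a_i|\in[d,m]$, the area element of $\Gamma$ is $2\pi r\,dr/|a_i|$. The part of $\partial B_r(a_i)$ outside $B_1$ has solid angle
$$\frac{\pi(r-d)(2+r-d)}{|a_i|r}\ge\frac{2\pi(r-d)}{|a_i|r}.$$
Integrating in $r$,
$$J_i\le\frac{\pi m}{|a_i|}\Big[w_0m\,(s^2-1-2\ln s)-\frac{(1-s)^2}s\Big].$$
Here $s^2-1-2\ln s\ge0$, $w_0m\le\frac32$ and $|a_i|\ge1-s$. So it suffices to show that the bracket is at most $1-s$ when $w_0m=\frac32$, that is,
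$$\phi(s):=\frac1s+3\ln s+\frac12-\frac32s^2\ge0\qquad\text{on }(0,1].$$
The concave function $s^2\phi'(s)=-1+3s-3s^3$ is negative at $0.39$, positive at $0.4$ and negative at $1$. Hence the minimum of $\phi$ is attained at $s=1$, where $\phi=0$, or in $[0.39,0.4]$. On that interval $|\phi'|<0.1$, and $\phi(0.4)>0.011$. This proves the claim.

Now \eqref{count} gives $N\le4w_0/(3m)$. If $w_0\ge\frac32$, this reads $N\le\frac89w_0^2$. If $1\le w_0<\frac32$, it gives $N<2$, so that $N\le1\le w_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}(b)]
Again take $R=1$. The case $w_0>1$ is Proposition~\ref{hedgehog}, and the case $w_0<1$ follows from Theorem~\ref{main}(a).

Let $w_0=1$, and suppose that a local minimizer $u$ has a defect. By \eqref{criterion} and \eqref{lapRP}, $u\cdot\nu=\pm1$ almost everywhere on $\Gamma$. An $H^{1/2}$ function on $\Gamma$ with values in $\{-1,1\}$ is constant. Replacing $u$ by $-u$ if necessary, we thus have $u=u_*$ on $\Gamma$.

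For $\lambda<1$, let $u_\lambda(x)=u(x/\lambda)$ in $B_\lambda$ and $u_\lambda=u_*$ elsewhere. Then $u_\lambda\to u$ in $H^1$ as $\lambda\to1$, and
$$E(u_\lambda)-E(u)=(1-\lambda)\Big(8\pi-\int_{B_1}|\nabla u|^2\Big).$$
Local minimality gives $\int|\nabla u|^2\le8\pi$, and so $u=u_*$ by \cite{BCL}.

However, $u_*$ is not a local minimizer when $w_0=1$. The anchoring energy of the translate $u_*(\cdot-te)$ is
$$2\pi t^2\int_{-1}^1\frac{1-c^2}{1-2tc+t^2}\,dc=\frac{8\pi}3t^2-\frac{8\pi}{15}t^4+O(t^6).$$
Adding \eqref{translate} with $\rho=1$, we find
$$E\big(u_*(\cdot-te)\big)=8\pi-\frac{16\pi}{15}t^4+O(t^6)<E(u_*)$$
for small $t>0$. Since the translates converge to $u_*$ in $H^1$, this is a contradiction.
\end{proof}

\section{Strong anchoring}\label{dirichlet}

We conclude by applying Proposition~\ref{stab}(ii) to harmonic test functions. The function $(1-t)^2(1-t^2)-t^2$ is strictly decreasing on $(0,1)$. So in both parts of Theorem~\ref{strong} it is enough to prove
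\begin{equation}\label{tstar}
(1-t)^2(1-t^2)\le t^2
\end{equation}
for the appropriate ratio $t$.

\begin{proof}[Proof of Theorem~\ref{strong}(a)]
We may assume that $|a-b|<\dist(a,\Gamma)$. The map $u$ is minimizing in the ball of radius $\dist(a,\Gamma)$ about $a$. We rescale this ball to $B_1$, so that $a=0$ and $|b|=t\in(0,1)$. Its Green's function is
$$G(x,y)=\frac1{|x-y|}-\frac1{\sqrt{1-2x\cdot y+|x|^2|y|^2}} .$$
For $\psi=m_1G(\cdot,0)+m_2G(\cdot,b)$, formula \eqref{Qparts} gives
$$0\le\frac{Q(\psi)}{4\pi}=m_1^2-2\Big(\frac1t-1\Big)m_1m_2+\frac{m_2^2}{1-t^2}.$$
This holds for all $m_1,m_2\in\R$. Hence $(1/t-1)^2\le1/(1-t^2)$, which is \eqref{tstar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}(b)]
Take $R=1$. By Hardy's inequality, every $v:\R^3\setminus B_1\to\Sp$ with $\nabla v\in L^2$ satisfies $\int|v-v_\infty|^2|x|^{-2}\,dx<\infty$ for some constant $v_\infty\in\Sp$. For $O\in SO(3)$, the substitution $v\mapsto Ov(O^{-1}\,\cdot)$ preserves both the energy and the boundary condition, and it replaces $v_\infty$ by $Ov_\infty$. So $u$ is minimizing among all maps with the same trace, whatever their value at infinity. Proposition~\ref{stab}(ii) therefore applies, even to functions $\psi$ with a nonzero limit at infinity.

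Let $a\in\Sing u$ and $t=1/|a|$, and take
$$\psi(x)=\frac1{|x-a|}-\frac t{|x-t^2a|}+(1-t)\Big(1-\frac1{|x|}\Big).$$
This function is admissible, harmonic away from $a$, and zero on $\partial B_1$. Its terms of order $1/|x|$ cancel at infinity, so $\nabla\psi=O(|x|^{-3})$ and \eqref{Qparts} holds with no contribution from infinity. Thus
$$0\le\frac{Q(\psi)}{4\pi}=-\chi(a)=\frac{t^2}{1-t^2}-(1-t)^2,$$
which is again \eqref{tstar}.
\end{proof}

\end{document}
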